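# Statistical Properties of Randomly Restricted Crew Scheduling Problems

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A random periodic schedule has $N$ arrivals and $N$ departures, and each of the $N^2$ connections between them is allowed with probability $p$. For $p=1$ the minimal waiting-time is known to scale like $\sqrt N$. We determine it throughout the range of $p$ in which a solution exists with high probability. The restrictions raise it by $(\pi^2/6+o(1))/p$ when $p\to0$, and by an amount bounded in probability otherwise. The known $\sqrt N$ law thus crosses over to a mean-field law at $p\sim N^{-1/2}$. The ground-state degeneracy changes at the same scale. For $p\ge N^{-1/2}\log^3N$ it is $p^N$ times the unrestricted degeneracy, to exponential order. For $p\ll N^{-1/2}$ it is only $e^{o(N)}$.

## 1 Introduction

At each airport of a periodic flight schedule, the arriving crews must be passed on to departing flights with as little waiting as possible. Lagerholm, Peterson and Söderberg [1] studied this problem for $N$ random arrivals and departures, with every connection allowed. They obtained the average ground-state energy (minimal waiting-time)

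$$\langle E_0\rangle=\tfrac12 4^N\binom{2N}{N}^{-1}-\tfrac12\approx\tfrac12\sqrt{\pi N},\tag{1}$$

and found a very large ground-state degeneracy $g_0$. They suggested that $E_0$ may therefore remain attainable under restrictions that are not too severe. The typical value of $\log g_0$ was later analyzed by Caracciolo, Erba and Sportiello [2], for the closely related problem on a line.

Here we allow each connection independently with probability $p=p(N)$. Write $E_p=E_0+D_p$ for the restricted ground-state energy and $Z_p$ for its degeneracy. The integer $D_p$ is the number of extra crews that the restrictions make necessary. A solution exists with high probability exactly when $Np-\log N\to\infty$. Under this condition alone, we prove that

$$pD_p\to\frac{\pi^2}{6}\qquad\text{whenever } p\to0.\tag{2}$$

If $p\log N\to0$, the upper bound in (2) holds for *every* schedule, random or not. For the degeneracy we prove

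$$\log Z_p=\begin{cases}\log g_0+N\log p+o(N),& p\ge N^{-1/2}\log^3N,\\ o(N),& p\sqrt N\to0.\end{cases}\tag{3}$$

The constant in (2) is that of the assignment problem with independent costs, predicted by Mézard and Parisi [3] and established by Aldous [4]. Frieze and Johansson [5] obtained the cost $\pi^2/(6p)$ for independent costs on a random bipartite graph with $Np\gg\log^2N$. These theorems do not cover our problem, whose $N^2$ costs are functions of only $2N$ times. Moreover, (2) holds even when $D_p$ is a vanishing fraction of the energy. Waiting-times of order $1/p$ are also known in a related model of kidney exchange [6].

As in [1], we first fix the topology, that is, the order of the events. A short stretch of the schedule is compared with a random triangular graph, which is solved by the recursive method of Karp and Sipser [7] and Wästlund [8]. This gives the lower bound in (2). The main step is the upper bound. We show that the dual of the full problem localizes on one short stretch, up to a small error. The average over topologies is taken last.

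Section 2 sets up the model. Section 3 treats a fixed topology. Section 4 derives the energy and degeneracy of a random problem, and Section 5 sums up.

## 2 Restricted Crew Scheduling

### 2.1 The Local Problem

We measure time in periods. Arrival $i$ and departure $j$ occur at distinct times $t^a_i,t^d_j\in(0,1)$, repeated periodically. These are the *events*, and the $2N$ intervals between them are the *gaps*. Times denoted by $s,s',t$ always lie in gaps.

A pair $(i,j)$ occupies the *waiting interval* from $i$ to the next occurrence of $j$, of length $w_{ij}=(t^d_j-t^a_i)\bmod1$. The energy $E$ of a pairing is the total length of its $N$ waiting intervals.

Let the *height* $h(t)$ be the periodic function that rises by one at each arrival, falls by one at each departure, and has minimum zero. The number $K(t)$ of waiting crews has the same jumps. Hence

$$K(t)=h(t)+D,\qquad E=E_0+D,\qquad E_0=\int_0^1h(t)\,dt,\tag{4}$$

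where the excitation $D\ge0$ is an integer depending on the pairing.

The *level* $h_j\ge1$ of departure $j$ is the height just before it, and $P_k$ is the number of departures at level $k$. We use two facts from Section 3.2 of [1]. The number of pairings with $D=0$ is $g_0$, and the number with $D\le m$ is at most $a_m$, where

$$g_0=\prod_{k\ge1}k^{P_k},\qquad a_m=\prod_{k\ge1}(k+m)^{P_k}.\tag{5}$$

### 2.2 The Random Local Problem

Each pair $(i,j)$ is *allowed* with probability $p$, independently of the other pairs and of the times. A pairing is allowed if all its pairs are. Let $D_p$ be the least excitation of an allowed pairing, with $D_p=\infty$ if there is none. Let $Z_p$ be the number of allowed pairings attaining it. Neither quantity depends on the lengths of the gaps.

In a random schedule, the $2N$ times are independent and uniform. We write "w.h.p." for "with probability tending to one", and $C$ for absolute constants.

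By the theorem of Erdős and Rényi [9], an allowed pairing exists w.h.p. if and only if

$$Np-\log N\to\infty.\tag{6}$$

We assume (6) in all limits. Averages of $D_p$ and $E_p$ are conditioned on solvability, which is independent of the schedule.

## 3 Analysis for Fixed Topology

In this section only the restrictions are random.

### 3.1 The Triangular Problem

Let $\nu(G)$ be the size of a maximum matching in a graph $G$. Let $T_M$ have arrivals and departures numbered $1,\dots,M$, with each edge $(i,j)$, $i\le j$, present independently with probability $p$. Put $\delta_M=M-\nu(T_M)$.

Call a vertex $z$ *free* in $G$ if $\nu(G-z)=\nu(G)$. We have

$$\nu(G)=\max\Big\{\nu(G-z),\ 1+\max_{z'\sim z}\nu(G-z-z')\Big\}.$$

So $z$ is free in $G$ exactly when none of its neighbours is free in $G-z$.

The increment $\delta_M-\delta_{M-1}$ is always 0 or 1. With probability $1-p$, arrival $M$ is isolated. The increment is then 1 exactly when departure $M$ is free.

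Let $p\to0$ with $pM\to c\in(0,\infty)$, and give a vertex numbered $i$ the position $pi$. Expected degrees are bounded, and two given vertices are adjacent with probability at most $p$. The neighbourhood of departure $M$ of any fixed radius is therefore w.h.p. a tree, and converges to the following branching process. A departure at $y$ has a unit Poisson process of children on $[0,y]$. An arrival at $x$ has one on $[x,c]$.

Apply the recursion for $2n$ steps. The status of the root is an increasing function of the statuses at depth $2n$. Declaring all of these non-free, or all free, bounds the limiting probability that the root is free between $\Phi^n(0)(c)$ and $\Phi^n(1)(c)$. Here

$$\Phi(v)(y)=\exp\Big(-\int_0^yu(x)\,dx\Big),\qquad u(x)=\exp\Big(-\int_x^cv(y)\,dy\Big).$$

The map $\Phi$ is increasing, so both sequences of functions converge monotonically to fixed points.

At any fixed point, $u'=uv$, $v'=-uv$ and $v(0)=u(c)=1$. Thus $u+v=1+q$ is constant, with $q=v(c)=u(0)\in(0,1)$. Integrating $u'=u(1+q-u)$ gives

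$$c=\int_q^1\frac{du}{u(1+q-u)}=\frac{2\log(1/q)}{1+q}.\tag{7}$$

The right side decreases strictly from $\infty$ to 0, so it determines $q=q(c)$. The two bounds therefore have the same limit, and $\langle\delta_M-\delta_{M-1}\rangle\to q(c)$. Equation (7) also occurs in the diluted mean-field matching problem [8].

Summing the increments and using bounded convergence, we obtain

$$p\langle\delta_M\rangle\to f(c)=\int_0^cq(c')\,dc',\qquad f(\infty)=\int_0^1\frac{2\log(1/q)}{1+q}\,dq=\frac{\pi^2}{6}.\tag{8}$$

Changing the edges at one departure changes $\delta_M$ by at most one. The bounded-differences inequality [10] gives, for either sign,

$$\mathrm{Prob}\big(\pm(\delta_M-\langle\delta_M\rangle)\ge x\big)\le e^{-2x^2/M}.\tag{9}$$

### 3.2 Windows

A *window* is an interval $W=(s,s')$ shorter than one period. Suppose it contains $M$ departures. Let $G_W$ be the graph of allowed pairs whose waiting intervals lie inside $W$, and put $\delta(W)=M-\nu(G_W)$.

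In any allowed pairing, at least $\delta(W)$ of these departures are served by crews already waiting at time $s$. By (4),

$$D_p\ge\delta(W)-h(s).\tag{10}$$

The $j$th departure in $W$ is preceded within $W$ by $j-1+h_j-h(s)$ arrivals. This number lies between $j-h(s)$ and $j+h_W-h(s)$, where $h_W$ is the maximal height in $W$.

Hence $G_W$ contains a copy of $T_M$ with its first $h(s)$ arrivals deleted. Conversely, after deleting the first $h_W-h(s)$ arrivals of $G_W$, the remaining edges lie in a copy of $T_M$. Deleting a vertex changes $\nu$ by at most one. With $\preceq$ denoting stochastic order, we get

$$\delta_M-h_W\ \preceq\ \delta(W)-h(s)\ \preceq\ \delta_M.\tag{11}$$

### 3.3 Dual Times

We next show that (10) is nearly an equality for a suitable window. Suppose $D_p<\infty$, and fix an optimal allowed pairing $\sigma$.

Write $w_{ij}=t^d_j-t^a_i+\chi_{ij}$, where $\chi_{ij}$ is 1 if $t^d_j<t^a_i$ and 0 otherwise. Then $\sigma$ minimizes $\sum\chi_{ij}$. By Egerváry's duality theorem [11], there are integers $\alpha_i,\beta_j$ with $\beta_j-\alpha_i\le\chi_{ij}$ for all allowed pairs, and equality on $\sigma$.

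Define the *dual times* $x_i=t^a_i+\alpha_i$ and $y_j=t^d_j+\beta_j-1$. Each is an occurrence of the corresponding event on the real line. They satisfy

$$y_j<x_i\ \text{ for all allowed }(i,j),\qquad y_{\sigma(i)}+1-x_i=w_{i\sigma(i)}\in(0,1).\tag{12}$$

The difference $\#\{x_i<t\}-\#\{y_j>t\}$ increases from $-N$ to $N$ in unit steps. Choose $t$ where it vanishes, and put

$$A=\{i:x_i<t\},\qquad B=\{j:y_j>t\},\qquad |A|=|B|=k,$$

$$A'=\{i:x_i>t+1\},\qquad B'=\{j:y_j<t-1\}.$$

By (12), no pair in $A\times B$ is allowed. Also $\sigma(A')\subset B$ and $B'\subset\sigma(A)$, so $|A'|,|B'|\le k$.

A pair $(i,j)$ of $\sigma$ contributes to $K(t)$ when $(x_i,y_j+1)$ contains $t+m$ for some integer $m$, which is then unique. If $m\le0$ then $i\in A$, and if $m\ge1$ then $j\in B$. Hence

$$D_p+h(t)\le2k.\tag{13}$$

More precisely, there are $k-|B'|$ pairs with $m=0$ and $k-|A'|$ with $m=1$. Every other contributing pair has $x_i<t-1$ or $y_j>t+1$.

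Now take a window $W=(s,s')$ containing $t$, and let

$$\varphi=\#\{i:x_i<s\}+\#\{j:y_j>s'\}$$

count the members of $A$ and $B$ whose dual times lie outside it. Since $t-1<s$ and $s'<t+1$,

$$D_p+h(t)\le2k-|A'|-|B'|+\varphi.\tag{14}$$

Mark each arrival in $W$ that occurs before its dual time, and each departure in $W$ that occurs after its dual time. An edge of $G_W$ with neither end marked would have $x_i<y_j$, contrary to (12). So $\nu(G_W)$ is at most the number of marked events.

Marked arrivals after $t$ belong to $A'$, and marked departures before $t$ belong to $B'$. Let $n_a,n_d$ count the arrivals and departures in $(s,t)$, and let $n_d'$ count the departures in $(t,s')$. Among the $n_a+n_d'$ arrivals before $t$ and departures after $t$, at least $2k-\varphi$ occur exactly at their dual times, and so are unmarked. Therefore

$$\nu(G_W)\le|A'|+|B'|+n_a+n_d'-(2k-\varphi).$$

Using $M=n_d+n_d'$ and $n_d-n_a=h(s)-h(t)$, and comparing with (14), we arrive at

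$$D_p\le\delta(W)-h(s)+2\varphi.\tag{15}$$

### 3.4 Localization

It remains to bound $\varphi$ and $k$. Both $t$ and $k$ depend on the restrictions, so we will use a union bound. For each gap $t$ and each integer $k\ge1/(2p)$ with $h(t)\le2k$, we define exceptional events that do not refer to the dual solution.

The *depth* of $i\in A$ is the number of departure events in $(x_i,t)$, or $N$ if that number is larger. Depths have two properties.

(a) The members of $A$ of depth less than $r$ lie in a set of at most $r+2k$ arrivals, determined by $t$, $r$ and the topology. For $r>N$, take all arrivals. Otherwise, note that an interval $(s,t)$ with fewer than $r$ departures contains at most $r+h(t)-h(s)\le r+2k$ arrivals.

(b) Let $i$ have depth at least $r$, and let $j\notin B'$ be one of the last $r$ departures before $t$. Then $y_j>x_i$, so $(i,j)$ is not allowed.

Take $r=\lambda k\le N$ with an integer $\lambda\ge2$, and put $n=\lceil k/\sqrt\lambda\,\rceil$. Suppose that $n$ members of $A$ have depth in $[r,2r)$. By (a), they come from a fixed set of at most $3r$ arrivals. By (b), they have no allowed connection to some $r-k$ of the last $r$ departures.

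Since $p(r-k)\ge\lambda/4$, the probability that two such sets exist is at most

$$\binom{3r}{n}\binom rk(1-p)^{n(r-k)}\le\big(3e\lambda^{3/2}e^{-\lambda/4}\big)^n(e\lambda)^k\le e^{-k\sqrt\lambda/16}.\tag{16}$$

The last inequality holds for all $\lambda$ above an absolute constant.

Sum (16) over $\lambda=L,2L,4L,\dots$. There is an absolute integer $L_0\ge64$ such that, for any integer $L\ge L_0$, outside an event of probability $e^{-k}$,

$$\#\{i\in A:\text{ depth of }i\ge Lk\}\le\sum_{\rho\ge0}\frac{k}{\sqrt{2^\rho L}}\le\frac{4k}{\sqrt L}.\tag{17}$$

Time reversal exchanges arrivals and departures. It gives the same bound for $B$, where depth counts the arrival events in $(t,y_j)$.

Take first $L=L_0$. By (17) and (a), at least half of $A$ and half of $B$ lie in fixed sets of size at most $(L_0+2)k$. No pair between these halves is allowed. The probability that such subsets exist is at most

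$$4^{(L_0+2)k}e^{-pk^2/4}\le e^{-k}\qquad\text{for }k\ge C_0/p,\tag{18}$$

where $C_0=4+4(L_0+2)\log4$. So a given $(t,k)$ with $k\ge C_0/p$ arises from the dual solution with probability at most $3e^{-k}$.

### 3.5 The Excitation Energy

Fix $\varepsilon>0$, and choose $L\ge L_0$ with $16C_0/\sqrt L\le\varepsilon$. If $k<1/(2p)$, then (13) already gives $D_p<1/p$. It remains to treat $1/(2p)\le k\le C_0/p$.

Let $W$ start just after the $Lk$th departure before $t$, and end just before the $Lk$th arrival after $t$. Since $h\ge0$ and $h(t)\le2k$, it contains at most $(2L+2)k$ events of each kind. This is less than $N$ when $Np$ is large, so $W$ is a window. It has $M\le c/p$ departures, where $c=(2L+2)C_0$.

Outside the two exceptional events of (17), we have $2\varphi\le16k/\sqrt L\le\varepsilon/p$. By (8), $p\langle\delta_{\lfloor c/p\rfloor}\rangle\le\pi^2/6+\varepsilon/2$ for small $p$. As $\delta_M$ increases with $M$, (9) and (11) give

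$$\mathrm{Prob}\Big(\delta(W)-h(s)>\frac{\pi^2/6+\varepsilon}{p}\Big)\le e^{-\varepsilon^2/(2cp)}\le e^{-\kappa k},$$

with $\kappa=\min\{1,\varepsilon^2/(2cC_0)\}$. Outside these three events, (15) yields $pD_p\le\pi^2/6+2\varepsilon$.

Let $\Lambda(x)$ be the number of gaps of height at most $x$. By (13), there are at most $\Lambda(2k)$ possible gaps $t$ for a given $k$. Summing over $t$ and $k$ proves the following.

**Result 1.** *For every topology, every $p$, and every $k_0\ge C_0/p$,*

$$\mathrm{Prob}(2k_0\le D_p<\infty)\le3\sum_{k\ge k_0}\Lambda(2k)e^{-k}.\tag{19}$$

*For each $\varepsilon>0$ there is a $\kappa>0$ such that, when $p$ and $1/(Np)$ are small enough, every topology satisfies*

$$\mathrm{Prob}\big(\pi^2/6+2\varepsilon<pD_p<\infty\big)\le3\sum_{k\ge1/(2p)}\Lambda(2k)e^{-\kappa k}.\tag{20}$$

We always have $\Lambda\le2N$. So if (6) holds and $p\log N\to0$, any given sequence of schedules w.h.p. needs at most $(\pi^2/6+o(1))/p$ extra crews.

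## 4 Topology Statistics

### 4.1 The Topology Ensemble

Now let the schedule be random. Section 4.3 of [1] gives

$$\langle P_k\rangle=2k\binom{2N}{N-k}\binom{2N}{N}^{-1}\le2k.\tag{21}$$

There are $P_k+P_{k+1}$ gaps at height $k$, with $P_0=0$. Thus $\langle\Lambda(x)\rangle\le Cx^2$ for $x\ge1$.

We also need the shape of $h$ near its minimum. Choose one of the $P_1$ gaps of height zero uniformly, and let $H_n$ be the height $n$ events later. Then $H_0,\dots,H_{2N}$ is a nonnegative path. A given such path has probability $2N/\big(P_1\binom{2N}{N}\big)\le CN^{3/2}4^{-N}$.

By the ballot formula, a first half ending at height $x$ has

$$\frac{x+1}{N+1}\binom{N+1}{(N-x)/2}\le C(x+1)2^NN^{-3/2}$$

completions. Its probability is therefore at most $C(x+1)2^{-N}$. Up to the factor $C$, this is its probability under the Markov chain $X_n=H_n+1$ that starts at 1 and moves from $X$ to $X\pm1$ with probability $(X\pm1)/(2X)$.

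For this chain, $X_n^2-3n$ is a martingale and $1/X_n$ is a supermartingale. Moreover, $\langle1/X_\ell\rangle$ is the probability that a simple random walk stays nonnegative for $\ell$ steps, which is at most $C/\sqrt\ell$. The maximal inequalities, together with time reversal for the second half, give

$$\mathrm{Prob}\Big(\max_{n\le\ell}H_n\ge x\Big)\le\frac{C\ell}{x^2},\qquad\mathrm{Prob}\Big(\min_{\ell\le n\le2N-\ell}H_n<x\Big)\le\frac{Cx}{\sqrt\ell},\tag{22}$$

for $1\le\ell\le N$ and $x\ge1$.

Finally, the difference between the arrival and departure counts, divided by $\sqrt{2N}$, converges to a Brownian bridge. By Vervaat's theorem [12], a bridge read cyclically from its minimum is a standard Brownian excursion $\mathbf e$. Thus, in distribution,

$$\frac{E_0}{\sqrt N}\to\sqrt2\int_0^1\mathbf e(\tau)\,d\tau,\qquad\frac{\log g_0}{N}-\frac12\log N\to S=\int_0^1\log\big(\sqrt2\,\mathbf e(\tau)\big)\,d\tau.\tag{23}$$

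For the second limit, (21) shows that the levels below $\eta\sqrt N$ contribute $O(\eta^2\log(1/\eta))$ on average. The variable $S$ is the excursion entropy studied in [2].

### 4.2 The Ground-State Energy

Average (19) over the topology. For all $p$ and all $x\ge2C_0$, we get

$$\mathrm{Prob}(x\le pD_p<\infty)\le Ce^{-x/4}.\tag{24}$$

Now let $p\to0$. The average of the right side of (20) tends to zero, so $pD_p\le\pi^2/6+2\varepsilon$ w.h.p.

For the lower bound, fix $c$. Take the window consisting of the first $2\lceil c/p\rceil$ events after the chosen minimum. By (22), w.h.p. $h_W\le p^{-2/3}$, and then its number $M$ of departures satisfies $pM\to c$. Equations (8)–(11) give $pD_p\ge f(c)-\varepsilon$ w.h.p. Let $c\to\infty$, and use (24) for uniform integrability.

**Result 2.** *Under (6), $pD_p$ is bounded in probability. If also $p\to0$, then $pD_p\to\pi^2/6$ in probability and in mean, so that*

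$$\langle E_p\rangle=\frac12 4^N\binom{2N}{N}^{-1}-\frac12+\frac{\pi^2/6+o(1)}{p}.\tag{25}$$

*If $p\sqrt N\to\mu\in(0,\infty]$, then, in distribution,*

$$\frac{E_p}{\sqrt N}\to\sqrt2\int_0^1\mathbf e(\tau)\,d\tau+\frac{\pi^2}{6\mu}.\tag{26}$$

*If $p\sqrt N\to0$, then $pE_p\to\pi^2/6$ in probability and in mean.*

### 4.3 Saturation of the Unrestricted Bound

We can also decide when $E_p=E_0$ exactly. Start at a minimum, and give each departure in turn any allowed waiting crew. At level $k$ this succeeds with probability $1-(1-p)^k$. Jensen's inequality and (21) then give a lower bound on $\mathrm{Prob}(D_p=0)$.

For an upper bound, consider the paths that split at height zero into exactly two parts, one of which is a single arrival followed by a departure. For $N\ge3$, their total probability is

$$\frac{2N}{N-1}\binom{2N-4}{N-2}\binom{2N}{N}^{-1}\ge\frac18.$$

Every pairing with $D=0$ must use that single connection. Hence

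$$\prod_{k\ge1}\big(1-(1-p)^k\big)^{2k}\le\mathrm{Prob}(D_p=0)\le1-\frac{1-p}{8}.\tag{27}$$

The bound $E_0$ is thus attained w.h.p. exactly when $p\to1$. For fixed $p$ it is attained with probability bounded away from zero. By Result 2, that probability vanishes when $p\to0$.

### 4.4 Degeneracy for Mild Restrictions

Assume $p\ge N^{-1/2}\log^3N$, and put $m=\lfloor p^{-1}\log N\rfloor=o(\sqrt N)$. By (24), $D_p\le m$ w.h.p. Markov's inequality and (5) then give $Z_p\le Np^Na_m$ w.h.p. Furthermore,

$$\log(a_m/g_0)\le m\sum_kP_k/k,\qquad\Big\langle\sum_kP_k/k\Big\rangle=4^N\binom{2N}{N}^{-1}-1=O(\sqrt N),$$

by (21). So $Z_p\le p^Ng_0e^{o(N)}$ w.h.p.

For the lower bound we must construct many pairings with exactly the optimal excitation. Put

$$b=\sqrt N/\log N,\qquad\ell=\lceil N/\log^{3/2}N\rceil.$$

Let $J$ be the arc containing the $\ell$ events on each side of the chosen minimum. Let $I=(s,s')$ be the complementary arc. By (22), w.h.p. $b\le h\le N^{2/3}$ throughout $I$. Note that $pb\ge\log^2N$.

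Reveal the restrictions only for pairs whose waiting intervals lie inside $J$. Treat all other pairs as allowed, and choose an optimal pairing of this relaxed problem. Its excitation $D'$ depends only on the topology and the revealed data, and $D'\le D_p\le\sqrt N$ w.h.p.

Keep the pairs of this pairing that lie inside $J$. At most $D'$ of its waiting intervals cover all of $J$, since $J$ contains a point of height zero. The other intervals covering $s$ are exactly those that start at the arrivals of $J$ left unpaired. The number of these arrivals is therefore $h(s)+d$, for some $0\le d\le D'$.

Complete the pairing by the following random procedure, starting with these $h(s)+d$ crews.

1. Pass through $I$. At each departure, reveal which waiting crews are allowed, and choose one of them uniformly.
2. At $s'$, match the $h(s')+d$ remaining crews to the equally many unpaired departures of $J$, using allowed connections.

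In step 1, the number of choices at departure $j$ is binomial with parameters $h_j+d$ and $p$, because these restrictions have not been revealed before. Put $\varepsilon=(\log N)^{-1/4}$. By the Chernoff bound, w.h.p. every departure has at least $(1-\varepsilon)ph_j$ choices.

By symmetry, the chosen crew is uniform among at most $2N^{2/3}$ waiting crews. There are at least $N/2$ departures in $I$. A given initial crew thus survives step 1 with probability at most $e^{-N^{1/3}/4}$, and w.h.p. none survives.

The connections in step 2 then run from arrivals in $I$ to departures in $J$, and are still unrevealed. There are between $b$ and $N$ vertices on each side, so step 2 succeeds w.h.p. by [9].

Call a run *good* if all these events occur. Its output is allowed and has $K(s)=h(s)+d$. Its excitation is therefore $d\le D_p$, so it is optimal.

For all but a vanishing fraction of problems, a run is good with conditional probability at least $1/2$. Each good sequence of choices has probability at most $\prod_{j\in I}[(1-\varepsilon)ph_j]^{-1}$, and different sequences produce different pairings. Hence, w.h.p.,

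$$Z_p\ge\frac12\prod_{j\in I}(1-\varepsilon)ph_j\ge\frac12(1-\varepsilon)^NN^{-2\ell}p^Ng_0=p^Ng_0e^{-o(N)}.$$

**Result 3.** *If $p\ge N^{-1/2}\log^3N$, then $N^{-1}\log\big(Z_p/(p^Ng_0)\big)\to0$ in probability. Consequently, in distribution,*

$$\frac1N\log Z_p-\log(p\sqrt N)\to S.\tag{28}$$

### 4.5 Degeneracy for Severe Restrictions

Assume $p\sqrt N\to0$, and give each allowed pair the length $\omega_{ij}=pNw_{ij}$.

We use Aldous' theorem on the Poisson-weighted infinite tree, in which the edge lengths from each vertex to its children form a unit Poisson process. Consider random perfect matchings of this tree that are involution invariant, a property shared by all local limits of uniformly rooted finite matched graphs [13]. For every such matching, the matched edge at the root has mean length at least $\pi^2/6$. Equality holds only for one matching, which is almost surely determined by the lengths ([4], Section 4, and [14]).

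Our graph, rooted at a uniform vertex, converges locally to this tree. To see this, fix $R$ and explore the edges of length at most $R$ to a fixed depth. An unseen vertex of the opposite kind is joined to the current vertex with probability $(1+o(1))R/N$, by an edge of asymptotically uniform length. This holds independently for different unseen vertices. An additional edge between two discovered vertices has probability at most $p\to0$.

Choose two optimal pairings that differ at as many arrivals as possible. In each, the mean length at the root is $\langle pE_p\rangle$, which tends to $\pi^2/6$ by Result 2. These lengths are therefore tight, and any subsequential local limit consists of two invariant perfect matchings of the tree.

By Fatou's lemma, both have mean length at most $\pi^2/6$, so they coincide. For each $\eta>0$, it follows that w.h.p. any two optimal pairings differ at no more than $\eta N$ arrivals.

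To count the pairings, let $\rho_{ij}$ be the rank of $\omega_{ij}$ among the allowed lengths at arrival $i$. Put $\xi_i=\max_j(\rho_{ij}-2\omega_{ij})_+$. The number of allowed lengths below $\rho/2$ is binomial with mean at most $\rho/2$. It reaches $\rho$ with probability at most $(e/4)^{\rho/2}$. Summing over $\rho$ gives $\langle\xi_i\rangle\le C$.

Every optimal pairing $\sigma$ satisfies

$$\sum_i\rho_{i\sigma(i)}\le2pNE_p+\sum_i\xi_i.$$

For any integer $Q$, the right side is at most $QN$ with probability at least $1-C/Q-o(1)$.

An optimal pairing is specified by the arrivals at which it differs from a fixed optimal pairing, together with its ranks at those arrivals. Therefore

$$Z_p\le\sum_{n\le\eta N}\binom Nn\binom{QN}{n}.$$

Letting first $N\to\infty$, then $\eta\to0$, and finally $Q\to\infty$ gives the last result.

**Result 4.** *If (6) holds and $p\sqrt N\to0$, then $N^{-1}\log Z_p\to0$ in probability.*

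## 5 Conclusions

Random restrictions cost $(\pi^2/6+o(1))/p$ extra crews for small $p$, all the way down to the threshold of solvability. When $p\log N\to0$, no schedule costs more to leading order. The unrestricted ground-state energy of [1] is attained exactly w.h.p. only for $p\to1$, but it is asymptotically correct for all $p\gg N^{-1/2}$.

The abundance of ground-states ends at the same scale. Slightly above it, and up to $p=1$, the entropy per flight is $\log(p\sqrt N)$ plus the unrestricted fluctuation $S$. Below it, the entropy per flight vanishes.

We have not determined the degeneracy between $p\sim N^{-1/2}$ and $p=N^{-1/2}\log^3N$, although the energy law covers that range. Our restrictions also act on single connections. The global limits on tour duration and leg-count discussed in [1] remain untreated.
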